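\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\reg}{\textup{reg}}
\newcommand{\eu}{\textup{eu}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On symplectic cones and locally nilpotent Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
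Namikawa asked whether a normal affine cone whose smooth locus carries a symplectic form of positive weight has symplectic singularities. We give a partial answer, valid in every dimension and with no assumption on the singular locus: this is so whenever the cone has no nontrivial Hamiltonian action of the additive group. The same holds for normal cones with a Poisson bracket of negative degree that is only assumed to be nondegenerate at a general point. The proof rests on an extension theorem for contravariant tensors on minimal dlt models.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Following Beauville \cite{beauville}, a normal variety is said to have \emph{symplectic singularities} if its smooth locus carries a symplectic form that extends to a regular $2$-form on a resolution. The basic examples, such as normalized nilpotent orbit closures and quotients of symplectic vector spaces by finite groups, are cones on which the symplectic form is homogeneous of positive weight. These cones have a rich structure theory (see for instance \cite{kaledin}, \cite{namikawa16} and \cite{namikawa_odaka}). Much of it depends on the extension property, which amounts to the singularities being canonical. It is natural to ask whether this property is automatic.

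\begin{problem}[{Namikawa, \cite[Problem 7.1]{namikawa13}}]\label{problem}
Let $X$ be a normal affine variety with a good $\bC^*$-action, and $\sigma$ a symplectic form on $X_\reg$, homogeneous of positive weight. Does $X$ have symplectic singularities?
\end{problem}

The answer is yes if the singular locus has codimension at least $4$, by Flenner's extension theorem \cite{flenner}. It is also yes if $X$ is canonical away from the vertex, as one sees on the weighted blow-up of the vertex. In general, the sign of the weight gives no direct information on the singularities away from the vertex.

In this paper we approach the problem through the Poisson bracket. By a \emph{Poisson cone of weight $l>0$} we mean a normal affine variety $X=\Spec R$ of positive dimension, together with a grading $R=\bigoplus_{i\ge 0}R_i$ with $R_0=\bC$, and a Poisson bracket such that
$$\{R_i,R_j\}\subset R_{i+j-l}.$$
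It is \emph{generically symplectic} if the bracket is nondegenerate at a general point. The varieties of Problem~\ref{problem} are the Poisson cones whose bracket is nondegenerate on all of $X_\reg$.

\begin{thm}\label{thm:main}
Let $X=\Spec R$ be a generically symplectic Poisson cone. Then at least one of the following holds.
\begin{enumerate}
\item The bracket is nondegenerate on $X_\reg$, and $X$ has symplectic singularities.
\item There is a homogeneous element $f\in R$ of positive degree such that $\{f,\cdot\}$ is a nonzero locally nilpotent derivation of $R$.
\end{enumerate}
\end{thm}

Thus Problem~\ref{problem} has a positive answer for every cone without a nontrivial Hamiltonian action of the additive group $\Ga$. We do not settle the problem for cones that have such an action, and this falls short of a complete solution: the two cases of Theorem~\ref{thm:main} are not exclusive (see Example~\ref{exmp:surfaces}).

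Case (2) has visible consequences for the geometry of $X$. This leads to the following criteria, none of which refers to the singularities.

\begin{cor}\label{cor:criteria}
Let $X=\Spec R$ be a generically symplectic Poisson cone of weight $l$. Suppose that one of the following holds.
\begin{enumerate}
\item For some $N\ge 1$, the group $\Ga^N$ has no faithful algebraic action on $X$ preserving the bracket.
\item No other grading of the Poisson algebra $R$ makes $X$ a Poisson cone of weight $l$.
\item The variety $\Proj R$ is not ruled.
\end{enumerate}
Then the bracket is nondegenerate on $X_\reg$, and $X$ has symplectic singularities.
\end{cor}

For these cones, $X$ has finitely many symplectic leaves by \cite{kaledin}, and $\pi_1(X_\reg)$ is finite by \cite{braun}, as asked in \cite[Problem 7.2]{namikawa13}. There is also a projective version.

\begin{cor}\label{cor:contact}
Let $V$ be a normal projective variety, $L$ an ample line bundle on $V$, and $\theta\in H^0(V_\reg,\Omega^1_V\otimes L)$ a contact form. Then $V$ is ruled or has canonical singularities.
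\end{cor}

Theorem~\ref{thm:main} is a special case of the next result, in which the rank of the bracket is arbitrary. A prime divisor on a Poisson cone is called a \emph{Poisson divisor} if its ideal $I$ satisfies $\{I,R\}\subset I$.

\begin{thm}\label{thm:pairs}
Let $X=\Spec R$ be a Poisson cone of weight $l$, and $D$ an effective integral divisor, possibly zero, whose components are $\bC^*$-invariant Poisson divisors. Suppose that $K_X+D$ is $\bQ$-Cartier, and that $(X,D)$ is not klt. Then there is a graded subalgebra $\bC\subsetneq A\subset R$ with the following properties.
\begin{enumerate}
\item $\{A,A\}=0$.
\item $\{f_1,\{f_2,\ldots\{f_k,g\}\ldots\}\}=0$ for all $f_1,\ldots,f_k\in A$ and $g\in R_i$ with $k>i/l$.
\item The homogeneous elements of $A$ of positive degree vanish on the non-klt locus of $(X,D)$.
\end{enumerate}
\end{thm}

The idea of the proof is as follows. The non-klt locus defines a filtration of $R$ by ideals $J_m$, whose Rees algebra is finitely generated by \cite{bchm}. We show that $\{J_m,J_{m'}\}\subset J_{m+m'}$. An element of $J_m$ whose degree is as small as possible compared to $m$ then behaves like a root vector in a Lie algebra: repeated brackets with it leave the range of degrees that can occur.

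The compatibility of the bracket with the filtration comes from Theorem~\ref{thm:extension}, which says that contravariant tensors on $X$ become logarithmic on a minimal dlt model. For vector fields, lifting results of this kind are well known, and were applied to the Lipman--Zariski conjecture in \cite{druel} and \cite{graf_kovacs}. For the cone over a projective manifold with nef canonical class, the statement says that there are no contravariant tensors of negative weight. This follows from Miyaoka's generic semipositivity theorem \cite{miyaoka}, and, for vector fields, from Wahl's theorem \cite{wahl}. In general we use the orbifold semipositivity theorem of Campana and P\u{a}un \cite{campana_paun}. The lifting of Poisson structures to blow-ups was studied by Polishchuk in \cite{polishchuk}.

\medskip

In Section~\ref{section:tensors}, we recall the facts that we need from the Minimal Model Program, and prove the extension theorem.

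Section~\ref{section:cones} contains the proofs of Theorems~\ref{thm:pairs} and \ref{thm:main}.

In Section~\ref{section:actions}, we prove Corollaries~\ref{cor:criteria} and \ref{cor:contact}, and give some examples.

\medskip

\noindent{\bf Notation and conventions.}
All varieties are complex and irreducible. Our terminology for singularities of pairs is that of \cite{kollar_mori}. We write $\Nklt(X,D)$ for the set of points at which a pair $(X,D)$ is not klt. A variety is \emph{ruled} if it is birational to the product of a variety with $\mathbb{P}^1$.

Let $Y$ be a normal variety, $E$ a reduced divisor on $Y$, and $F\subset Y$ a prime divisor. We say that a rational section of $T_Y^{\otimes k}$ is \emph{$E$-logarithmic along $F$} if it is a regular section of $T_Y(-\log E)^{\otimes k}$ at the generic point of $F$. If $F\not\subset E$, this just means that it has no pole along $F$.

The \emph{Euler derivation} $\eu$ of a graded ring $R$ acts on $R_i$ as multiplication by $i$. A linear subspace of $R$ is graded if and only if it is stable under $\eu$.

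\section{Minimal dlt models and an extension theorem}\label{section:tensors}

\subsection{Minimal dlt models}

\begin{prop}\label{prop:model}
Let $X$ be a normal quasi-projective variety, and $D$ an effective integral divisor such that $K_X+D$ is $\bQ$-Cartier. There is a projective birational morphism $\mu:Y\to X$ with the following properties, where $E$ denotes the sum of the strict transform of $\Supp D$ and of all $\mu$-exceptional prime divisors.
\begin{enumerate}
\item $Y$ is $\bQ$-factorial, $(Y,E)$ is dlt, and $K_Y+E$ is $\mu$-nef.
\item The $\bQ$-divisor $\Gamma$ defined by $K_Y+\Gamma=\mu^*(K_X+D)$ satisfies $\Gamma\ge E$ and $\Supp\Gamma=E$.
\item $\Nklt(X,D)=\mu(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 1.1]{fujino_hashizume} (see \cite{odaka_xu} when $D$ is reduced), the pair $(X,\Supp D)$ has a log canonical modification. This is a projective birational morphism $Y_0\to X$ such that $(Y_0,E_0)$ is log canonical and $K_{Y_0}+E_0$ is ample over $X$, where $E_0$ is defined in the same way as $E$. By \cite[Theorem 3.1]{kollar_kovacs}, there is a $\bQ$-factorial dlt pair $(Y,E)$ with a crepant projective birational morphism to $(Y_0,E_0)$, all of whose exceptional divisors have coefficient $1$ in $E$. This gives (1).

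The divisor $-(\Gamma-E)=K_Y+E-\mu^*(K_X+D)$ is $\mu$-nef, and $\mu_*(\Gamma-E)=D-\Supp D$ is effective. So $\Gamma\ge E$ by the negativity lemma \cite[Lemma 3.39]{kollar_mori}. Clearly $\Supp\Gamma\subset E$, and (2) follows. Finally, $Y$ is klt by (1). Hence the non-klt locus of $(Y,\Gamma)$ is $E$, which proves (3).
\end{proof}

\begin{say}[Charts along a boundary component]\label{say:charts}
Let $(Y,E)$ be a $\bQ$-factorial dlt pair of dimension $N\ge2$ with $E$ reduced, and $F$ a component of $E$. Then $F$ is normal, and
$$(K_Y+E)_{|F}=K_F+B_F,$$
where $B_F$ is the different and $(F,B_F)$ is log canonical (see \cite[Sections 4.1 and 4.2]{kollar}). Outside a closed subset of codimension at least $2$ in $F$, each point of $F$ has an analytic neighborhood on which $(Y,E)$ is described by one of the following models, with $F=\{z_1=0\}$.
\begin{enumerate}
\item[(a)] $(\bC^N,\{z_1z_2=0\})$. Here $\{z_1=z_2=0\}$ has coefficient $1$ in $B_F$.
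\item[(b)] The quotient of $(\bC^N,\{z_1=0\})$ by the group of $r$-th roots of unity, acting by $(\zeta^az_1,\zeta z_2,z_3,\ldots,z_N)$, where $r\ge1$ and $a$ is prime to $r$. Here $\{z_1=z_2=0\}$ has coefficient $1-\frac1r$ in $B_F$.
\end{enumerate}
Indeed, a dlt pair has simple normal crossings at the generic points of the intersection of two boundary components. At the other codimension $1$ points of $F$ it is plt. There the preimage of $F$ in its local index one cover is a normal Cartier divisor, so the cover is smooth, and one linearizes the action of the Galois group.

In both cases we call the open subset of $\bC^N$ a \emph{chart}. A chart is \'etale over $Y$ in codimension $1$.
\end{say}

\subsection{Tensors on orbifold pairs}

\begin{defn}\label{defn:div}
Let $\Phi$ be a normal variety, and $B$ a $\bQ$-divisor on $\Phi$ with \emph{standard coefficients}, i.e., coefficients equal to $1$ or of the form $1-\frac1r$. Let $s$ be a nonzero rational section of $T_\Phi^{\otimes j}$, with $j\ge0$. We define a $\bQ$-divisor $\dv_B(s)$ by giving its coefficient along each prime divisor $\Theta\subset\Phi$.

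If $\Theta$ has coefficient $1$ in $B$, it is the order along $\Theta$ of $s$, viewed as a section of $T_\Phi(-\log\Theta)^{\otimes j}$.

Suppose that $\Theta$ has coefficient $1-\frac1r$, with $r\ge1$. Choose a local equation $w$ of $\Theta$ at a general point, and lift $s$ to a tensor on the cover $w=z^r$. The coefficient is $\frac1r$ times the order of this lift along $\{z=0\}$.
\end{defn}

\begin{lemma}\label{lemma:semipositivity}
Let $(\Phi,B)$ be a projective log canonical pair of dimension $d\ge1$ with standard coefficients, and suppose that $K_\Phi+B$ is nef. Let $H$ be an ample divisor on $\Phi$, and $s$ a nonzero rational section of $T_\Phi^{\otimes j}$. Then $\dv_B(s)\cdot H^{d-1}\le0$.
\end{lemma}

\begin{proof}
If $j=0$, then $\dv_B(s)$ is a principal divisor. So assume that $j\ge1$. Let $q:W\to\Phi$ be a log resolution, and $B_W$ the sum of the strict transform of $B$ and of all $q$-exceptional prime divisors. Since $(\Phi,B)$ is log canonical, $K_W+B_W\ge q^*(K_\Phi+B)$ is pseudo-effective.

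Let $\rho:W'\to W$ be a Kawamata cover adapted to $B_W$, and $\rho^*\Omega^1(W,B_W)$ the orbifold cotangent bundle on $W'$. By \cite[Theorem 1.3]{campana_paun}, every torsion-free quotient $\mathcal Q$ of a tensor power of this bundle satisfies $c_1(\mathcal Q)\cdot\rho^*\alpha\ge0$ for every movable curve class $\alpha$ on $W$.

Over a general point of a divisor with coefficient $1-\frac1r$, the bundle $\rho^*\Omega^1(W,B_W)$ is the pullback of the cotangent bundle of the cover $w=z^r$. Over a general point of a divisor with coefficient $1$, it is the pullback of the logarithmic cotangent bundle. So contraction with $s$ defines a map
$$\rho^*\Omega^1(W,B_W)^{\otimes j}\longrightarrow\sO_{W'}\big(-\rho^*\dv_{B_W}(s)\big)$$
that is surjective in codimension $1$. Taking $\alpha=(q^*H)^{d-1}$, we get $\dv_{B_W}(s)\cdot(q^*H)^{d-1}\le0$. The lemma follows, since $q_*\dv_{B_W}(s)=\dv_B(s)$.
\end{proof}

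\subsection{An extension theorem}

\begin{thm}\label{thm:extension}
Let $\mu:Y\to X$ be a projective birational morphism of normal quasi-projective varieties, and $E$ a reduced divisor on $Y$ containing all $\mu$-exceptional prime divisors. Suppose that $Y$ is $\bQ$-factorial, $(Y,E)$ is dlt, and $K_Y+E$ is $\mu$-nef. Let $t$ be a rational section of $T_Y^{\otimes k}$ that is $E$-logarithmic along every prime divisor that is not $\mu$-exceptional. Then $t$ is $E$-logarithmic along every prime divisor of $Y$.
\end{thm}

\begin{proof}
Let $P$ be the divisor of poles of $t$, viewed as a rational section of $T_Y(-\log E)^{\otimes k}$. It is effective and $\mu$-exceptional. Suppose that $P\neq0$. Set $N=\dim Y$ and $e=\dim\mu(\Supp P)\le N-2$, and fix a very ample divisor $H$ on $Y$.

\smallskip
\emph{Step 1.} We find a fiber on which $P$ is negative.

Let $S\subset Y$ be the normal surface cut out by the preimages of $e$ general hyperplane sections of $X$, and by $N-2-e$ general members of $|H|$. The divisor $P_{|S}$ is effective and nonzero, and it is contracted by the generically finite morphism $\mu_{|S}$. Hence $(P_{|S})^2<0$. So some component $F$ of $P$ satisfies $P\cdot F_{|S}<0$, and necessarily $\dim\mu(F)=e$.

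The chosen hyperplane sections meet $\mu(F)$ in finitely many general points. Thus, for a connected component $\Phi$ of the fiber of $F\to\mu(F)$ over a general point $x$, we have
\begin{equation}\label{eq:negative}
P_{|\Phi}\cdot H_{|\Phi}^{d-1}<0,\qquad\text{where } d=\dim\Phi=N-1-e\ge1.
\end{equation}
Set $B={B_F}_{|\Phi}$. Since $x$ is general, $(\Phi,B)$ is a projective log canonical pair with standard coefficients, and $K_\Phi+B\sim_\bQ(K_Y+E)_{|\Phi}$ is nef. Moreover, the charts of \ref{say:charts} cover $\Phi$ outside a subset of codimension at least $2$.

\smallskip
\emph{Step 2.} We filter the logarithmic tangent bundle along $\Phi$.

Let $U$ be a chart, and denote by $E_U$, $F_U$ and $\Phi_U$ the preimages in $U$ of $E$, $F$ and $\Phi$. Let $Z$ be the divisor $\{z_2=0\}$ in case (a) of \ref{say:charts}, and $Z=0$ in case (b). There is an exact sequence
$$0\to\sO_{F_U}\to T_U(-\log E_U)_{|F_U}\to T_{F_U}(-\log Z)\to0,$$
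whose kernel is generated by $z_1\partial/\partial z_1$. This generator does not depend on the coordinates. By generic smoothness, applied to $F$ and to the components of $B_F$, there is also an exact sequence
$$0\to T_{\Phi_U}(-\log Z)\to T_{F_U}(-\log Z)_{|\Phi_U}\to\sO_{\Phi_U}\otimes T_x\mu(F)\to0.$$
Fix a basis of $T_x\mu(F)$. We obtain a filtration of $T_U(-\log E_U)^{\otimes k}_{|\Phi_U}$ by subbundles, each of whose graded pieces is identified with $T_{\Phi_U}(-\log Z)^{\otimes j}$ for some $0\le j\le k$. The filtration and the identifications are compatible with changes of charts.

\smallskip
\emph{Step 3.} We take the leading term of $t$ along $\Phi$.

Choose a rational function $g$ on $Y$ whose order along $F$ is the coefficient of $F$ in $P$, and set $G=\dv(g)-P$. Then $F\not\subset\Supp G$, and $gt$ is a nonvanishing section of $T_Y(-\log E)^{\otimes k}$ at the generic point of $F$. As $x$ is general, we may assume that $\Phi\not\subset\Supp G$ and that $gt$ does not vanish at the generic point of $\Phi$.

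Charts are \'etale over $Y$ in codimension $1$. So, on every chart $U$, the tensor $gt$ is a regular section of $T_U(-\log E_U)^{\otimes k}\otimes\sO_U(-G)$. Consider the smallest step of the filtration that contains $gt_{|\Phi}$ at the generic point of $\Phi$. The image of $gt_{|\Phi}$ in the corresponding graded piece is a nonzero rational section $s$ of $T_\Phi^{\otimes j}$. Since the filtration is by subbundles, $s$ lifts on every chart to a regular section of
$$T_{\Phi_U}(-\log Z)^{\otimes j}\otimes\sO_U(-G)_{|\Phi_U}.$$
In case (b), the map $\Phi_U\to\Phi$ is the cover $w=z_2^r$ of Definition~\ref{defn:div}. Therefore
$$\dv_B(s)\ge G_{|\Phi}\sim_\bQ-P_{|\Phi}.$$
By \eqref{eq:negative}, we get $\dv_B(s)\cdot H_{|\Phi}^{d-1}>0$, contradicting Lemma~\ref{lemma:semipositivity}. Hence $P=0$.
\end{proof}

\begin{rem}
The nefness of $K_Y+E$ cannot be dropped. The symplectic Poisson bivector of $\bC^2/\{\pm1\}$ is regular and nowhere zero on the minimal resolution, and so it is not logarithmic along the exceptional curve.
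\end{rem}

\section{Poisson cones}\label{section:cones}

In \ref{subsection:filtration} and \ref{subsection:extremal}, $X=\Spec R$ and $D$ are as in Theorem~\ref{thm:pairs}. We denote by $\pi\in H^0(X_\reg,\wedge^2T_X)$ the Poisson bivector, so that $\{g,h\}=\pi(dg,dh)$.

\subsection{The filtration defined by the non-klt locus}\label{subsection:filtration}

\begin{say}
Let $\mu:Y\to X$, $E$ and $\Gamma$ be as in Proposition~\ref{prop:model}. Since $(X,D)$ is not klt, $E\neq0$. Let $E_1,\ldots,E_p$ be the components of $E$, and $v_1,\ldots,v_p$ the corresponding valuations of $\bC(X)$. Fix an integer $r\ge 1$ such that $r(K_X+D)$ is Cartier, and write $r\Gamma=\sum b_iE_i$. The $b_i$ are positive integers. For $m\ge0$, set
$$J_m=H^0\big(Y,\sO_Y(-mr\Gamma)\big)=\{g\in R\ |\ v_i(g)\ge mb_i\text{ for all }i\}.$$
Then $J_0=R$ and $J_mJ_{m'}\subset J_{m+m'}$. For $m\ge1$, the elements of $J_m$ vanish on $\mu(E)=\Nklt(X,D)$.
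\end{say}

\begin{prop}\label{prop:filtration}
The ideals $J_m$ have the following properties.
\begin{enumerate}
\item Each $J_m$ is graded.
\item $\{J_m,J_{m'}\}\subset J_{m+m'}$ for all $m,m'\ge0$.
\item The $R$-algebra $\bigoplus_{m\ge0}J_m$ is finitely generated.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z$ be a local equation of a component of $D$ at its generic point. This component is $\bC^*$-invariant and Poisson, so $\eu(z)/z$ is a regular function and $\pi(dz/z,\cdot)$ is a regular vector field. This means that $\eu$ and $\pi$ are logarithmic along it. Both tensors are regular on $X_\reg$. By Theorem~\ref{thm:extension}, they are $E$-logarithmic along every $E_i$.

For nonzero $g,h\in R$, the forms $dg/g$ and $dh/h$ have at most logarithmic poles along $E_i$. Since
$$\eu(g)=g\cdot\frac{dg}{g}(\eu)\qquad\text{and}\qquad\{g,h\}=gh\cdot\pi\Big(\frac{dg}{g},\frac{dh}{h}\Big),$$
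we obtain
$$v_i(\eu(g))\ge v_i(g)\qquad\text{and}\qquad v_i(\{g,h\})\ge v_i(g)+v_i(h).$$
This proves (1) and (2).

The variety $Y$ is klt, and $K_Y$ is big over $X$ because $\mu$ is birational. By \cite[Theorem 1.2]{bchm}, the $\sO_X$-algebra $\bigoplus_{m\ge0}\mu_*\sO_Y(mrK_Y)$ is finitely generated. By the projection formula,
$$\mu_*\sO_Y(mrK_Y)\simeq\mu_*\sO_Y(-mr\Gamma)\otimes\sO_X\big(r(K_X+D)\big)^{\otimes m}.$$
Finite generation is local on $X$, and $X$ is affine. This gives (3).
\end{proof}

\subsection{Extremal functions}\label{subsection:extremal}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
By Proposition~\ref{prop:filtration}, the algebra $\bigoplus J_m$ is generated over $R$ by finitely many nonzero homogeneous elements $g_j\in J_{m_j}$, with $m_j\ge1$. They are not constant, since they vanish on $\Nklt(X,D)\neq\emptyset$. Hence
$$c=\min_j\frac{\deg g_j}{m_j}$$
is a positive rational number. Every element of $J_m$ is an $R$-linear combination of products $g_{j_1}\cdots g_{j_s}$ with $m_{j_1}+\cdots+m_{j_s}=m$. Such a product has degree at least $cm$, and $R$ has no elements of negative degree. Thus
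\begin{equation}\label{eq:bound}
J_m\cap R_i=0\qquad\text{whenever } i<cm.
\end{equation}
Set
$$A=\bigoplus_{m\ge0}J_m\cap R_{cm},$$
where $R_{cm}=0$ if $cm$ is not an integer. This is a graded subalgebra of $R$. It contains every $g_j$ that computes $c$, so $A\neq\bC$. Property (3) is clear.

It is enough to check (1) and (2) for homogeneous elements $f_a\in J_{n_a}\cap R_{cn_a}$. By Proposition~\ref{prop:filtration}(2),
$$\{f_1,f_2\}\in J_{n_1+n_2}\cap R_{c(n_1+n_2)-l},$$
which is zero by \eqref{eq:bound}. Similarly, let $g\in R_i\subset J_0$, and set $m=n_1+\cdots+n_k$. Then
$$\{f_1,\{f_2,\ldots\{f_k,g\}\ldots\}\}\in J_m\cap R_{cm+i-kl},$$
which is zero by \eqref{eq:bound} as soon as $kl>i$.
\end{proof}

\subsection{Generically symplectic cones}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\dim X=2n$, and let $D$ be the closure in $X$ of the divisor of zeros of $\pi^n\in H^0(X_\reg,\wedge^{2n}T_X)$. Then $K_X+D\sim0$. Since $\pi^n$ is homogeneous, the components of $D$ are $\bC^*$-invariant.

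They are also Poisson divisors. Indeed, let $z$ be a local equation of a component of multiplicity $a\ge 1$. At its generic point, $\pi^n=z^a\eta$ for a local generator $\eta$ of $\wedge^{2n}T_X$. By the Jacobi identity, a Hamiltonian vector field $\xi$ preserves $\pi$, hence $\pi^n$. So
$$a\,\frac{\xi(z)}{z}\,\eta=-L_\xi\eta$$
is regular, and $\xi(z)$ is divisible by $z$.

Suppose that $(X,D)$ is klt. Since $D$ is integral, $D=0$. So $\pi$ is nondegenerate on $X_\reg$, and its inverse is a symplectic form $\sigma$. On a klt variety, every differential form on the smooth locus extends to a regular form on a resolution (\cite[Theorem 1.4]{gkkp}). Hence (1) holds.

Suppose that $(X,D)$ is not klt. Let $f$ be a nonzero homogeneous element of positive degree in the algebra $A$ given by Theorem~\ref{thm:pairs}. Then $\{f,\cdot\}$ is locally nilpotent. It is nonzero, because $df\neq0$ and $\pi$ is generically nondegenerate. Hence (2) holds.
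\end{proof}

\section{Hamiltonian actions of the additive group}\label{section:actions}

\begin{proof}[Proof of Corollary~\ref{cor:criteria}]
Suppose that the conclusion fails. By Theorem~\ref{thm:main}, there is a homogeneous $f$ of positive degree such that $\partial=\{f,\cdot\}$ is nonzero and locally nilpotent. We show that none of the three conditions holds.

Since $\partial f=0$, the derivations $\delta_j=\{f^j,\cdot\}=jf^{j-1}\partial$, for $j\ge1$, are locally nilpotent, linearly independent, and commute with each other. They are derivations of the bracket, by the Jacobi identity. So $(t_1,\ldots,t_N)\mapsto\exp(\sum t_j\delta_j)$ is a faithful action of $\Ga^N$ preserving the bracket, for every $N$. Thus (1) fails.

Choose $j$ such that the degree $e=j\deg f-l$ of $\delta_j$ is nonzero. Then $[\eu,\delta_j]=e\delta_j$, and therefore
$$\exp(\delta_j)\circ\eu\circ\exp(-\delta_j)=\eu-e\delta_j\neq\eu.$$
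So the Poisson automorphism $\exp(\delta_j)$ carries the grading of $R$ to a different one, and (2) fails.

Choose a homogeneous $g\in R$ with $\partial g\neq0$ and $\partial^2g=0$, and set $h=g/\partial g$. Let $R'$ be the ring obtained from $R$ by inverting all nonzero homogeneous elements of $\ker\partial$. The kernel of $\partial$ on $R'$ contains $f$, and its nonzero homogeneous elements are invertible. So it is of the form $k[u,u^{-1}]$, where $k$ is a field in degree $0$ and $u$ is homogeneous of positive degree. Since $\partial h=1$, we have $R'=k[u,u^{-1}][h]$. The degree $0$ part of $R'$ is the polynomial ring $k[h^au^b]$, where $a$ is the least positive integer such that $\deg u$ divides $a\deg h$, and $b=-a\deg h/\deg u$. Its field of fractions is the function field of $\Proj R$. Hence $\Proj R$ is ruled, and (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
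Set $R=\bigoplus_{i\ge0}H^0(V,L^{\otimes i})$ and $X=\Spec R$. Then $X$ is normal, and the complement of its vertex is a principal $\bC^*$-bundle over $V$. On the preimage $X^\circ$ of $V_\reg$, the form $\theta$ defines a $1$-form of weight $1$ whose differential is symplectic. Since $X\setminus X^\circ$ has codimension at least $2$, we have $R=H^0(X^\circ,\sO_X)$. So $X$ is a generically symplectic Poisson cone of weight $1$.

If $V=\Proj R$ is not ruled, then $X$ has symplectic singularities by Corollary~\ref{cor:criteria}. These are canonical, and hence so are the singularities of $V$.
\end{proof}

We end by showing that each case of Theorem~\ref{thm:main} occurs without the other, that they can occur together, and that generic nondegeneracy is needed.

\begin{exmp}\label{exmp:surfaces}
Let $R=\bC[x,y]$ with $\deg x=1$, $\deg y=a\ge1$ and $\{x,y\}=x^a$. This is a generically symplectic Poisson cone of weight $1$ for which only case (2) holds. Here $D=a\{x=0\}$, and the construction of Section~\ref{section:cones}, with $Y=X$, gives $A=\bC[x]$.

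A Du Val singularity of type $D$ or $E$ satisfies only case (1). Indeed, a normal affine surface with a good $\bC^*$-action and a nontrivial $\Ga$-action is a cyclic quotient of $\bC^2$ (see \cite{flenner_zaidenberg}).

A symplectic vector space satisfies both (1) and (2).
\end{exmp}

\begin{exmp}
Let $S$ be the affine cone over a smooth plane quartic, with the zero bracket, and $S'$ a Du Val singularity of type $E_8$. Then $X=S\times S'$ is a Gorenstein Poisson cone that is not klt. Every Hamiltonian vector field is tangent to the fibers of $X\to S$, which have no nontrivial $\Ga$-action. So neither case of Theorem~\ref{thm:main} holds. In this example, the algebra $A$ of Theorem~\ref{thm:pairs} lies in the Poisson center of $R$.
\end{exmp}

\end{document}
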